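\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\GF}{\mathcal{G}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\Pants}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Core tunnels that are not dual to faces of the Ford domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove a conjecture of Lackenby and Purcell. The compression body with boundary components of genus one and two has a non-empty open set of geometrically finite hyperbolic structures in which the core tunnel is not dual to any face of the Ford domain. There are similar examples in every genus. We also obtain one-cusped hyperbolic 3--manifolds of finite volume whose only unknotting tunnel is not an edge of the canonical decomposition.
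\end{abstract}

\maketitle

\section{Introduction}

The $(1;2)$--compression body $C$ is obtained from $T^2\times[0,1]$ by attaching a 1--handle to $T^2\times\{1\}$. The core of the handle, extended vertically to $T^2\times\{0\}$, is the \emph{core tunnel}. In a geometrically finite hyperbolic structure on $C$, the torus $T^2\times\{0\}$ is a cusp. This cusp determines a Ford domain, and each face of the Ford domain is dual to a geodesic running from the cusp to itself (see \S\ref{sec:ford}). Lackenby and Purcell \cite[Conjecture 5.11]{LP} conjectured that one of these geodesics is always isotopic to the core tunnel. They proved this for many structures and supported it by computer experiments. We show that there is a non-empty open set of structures in which none of the dual geodesics is even homotopic to the core tunnel (Theorem~\ref{thm:main}). For these structures, no single face pairing generates the fundamental group together with the cusp subgroup (Corollary~\ref{cor:generate}). The weaker conjecture in \cite{LP}, that the core tunnel is isotopic to some geodesic, is not affected.

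The conjecture is the infinite volume counterpart of a question about unknotting tunnels. Sakuma and Weeks \cite{SW} conjectured that these are edges of the canonical decomposition of Epstein and Penner \cite{EP}, and Heath and Song \cite{HS} showed that this fails for one of the tunnels of the $(-2,3,7)$--pretzel knot. Cooper, Futer and Purcell \cite{CFP} studied generic Dehn fillings of one cusp of a two-cusped manifold of finite volume with a unique shortest arc between the cusps. They showed that a tunnel joining the two cusps gives rise to a canonical tunnel of the filling precisely when it is this shortest arc.

We use their mechanism, in the form of the positivity of a Hermitian matrix (\S\ref{sec:criterion}). The main new point is that it can operate when the group is a free product: in a Kleinian group $\Z^2*\Z^2$, the arc joining the fixed points of the two free factors need not be the shortest arc between the two cusps. Such groups arise as Dehn fillings of an explicit group with three cusps, which is constructed in \S\ref{sec:group}. The filling coefficients are required to be large, and we give no effective bound for them.

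The last two sections contain further examples. The first is a compression body of arbitrary genus in which no system of core tunnels is dual to faces of the Ford domain (Theorem~\ref{thm:genus}). The second is a one-cusped manifold of finite volume that has exactly one unknotting tunnel, and this tunnel is not canonical (Theorem~\ref{thm:finite}). It is obtained by a gluing construction of Cooper, Lackenby and Purcell \cite{CLP}. We know of no earlier manifold of tunnel number one in which \emph{every} tunnel fails to be canonical.

\section{Preliminaries}

\subsection{Conventions for horoballs}

We use the upper half space model of $\HH^3$ and lift elements of $PSL_2(\C)$ to $SL_2(\C)$ whenever the sign does not matter. Vectors in $\C^2$ are columns, $\xi^*$ is the conjugate transpose of $\xi$, and $[\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1$. A point $x=(z,h)\in\HH^3$ determines the positive definite Hermitian form
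$$
q_x(\xi)=\frac{|\xi_1-z\xi_2|^2+h^2|\xi_2|^2}{h},
$$
and $q_{gx}(g\xi)=q_x(\xi)$ for all $g\in SL_2(\C)$. If $\xi\neq0$, then $\{x\mid q_x(\xi)\le1\}$ is a horoball centred at $\xi_1/\xi_2$, and $\log q_x(\xi)$ is the signed distance from $x$ to its boundary. The signed distance between the horoballs of $\xi$ and $\eta$ is $\log|[\xi,\eta]|^2$.

\subsection{Compression bodies and core tunnels}

Write
$$
\pi_1(C)=P*\langle\gamma\rangle,\qquad P=\langle a,a'\rangle\cong\Z^2,
$$
where $P$ is the group of the torus boundary component and $\gamma$ runs once along the core tunnel. Homotopy classes of unoriented arcs with endpoints on the torus correspond to the sets $Pg^{\pm1}P$, and we say that $g$ \emph{represents} the arc. The next two lemmas are standard. They allow us to recognise the compression body and its tunnel from the group alone.

\begin{lem}\label{lem:generator}
If $P$ and $g$ generate $P*\langle\gamma\rangle$, then $g\in P\gamma^{\pm1}P$.
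\end{lem}

\begin{proof}
Every element has a unique reduced word whose letters are $\gamma^{\pm1}$ and non-trivial elements of $P$. Let $|g|$ be the number of letters $\gamma^{\pm1}$ in the word for $g$. Since $g\notin P$, we may multiply by elements of $P$ and assume that this word begins and ends with such a letter.

Write the word as a concatenation $ucu^{-1}$ with $u$ as long as possible. Then either $c$ is a single letter, or its first and last letters are not inverse to each other. As $P$ is torsion free, no letter $\gamma^{\pm1}$ cancels in $uc^mu^{-1}$ for $m\neq0$. So $g^m$ also begins and ends with a letter $\gamma^{\pm1}$, and $|g^m|\ge|g|$.

By hypothesis $\gamma=p_0g^{m_1}p_1\cdots g^{m_k}p_k$, where $k\ge1$, all $m_i\ne0$, all $p_i\in P$, and $p_1,\dots,p_{k-1}$ are non-trivial. There is no cancellation between the factors. Hence $1=|\gamma|\ge|g|$, and $g=\gamma^{\pm1}$.
\end{proof}

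\begin{lem}\label{lem:recognition}
Let $\rho\colon P*\langle\gamma\rangle\to PSL_2(\C)$ be discrete, faithful and geometrically finite. Then the quotient manifold is homeomorphic to the interior of $C$, and $\rho(\gamma)$ represents its core tunnel.
\end{lem}

\begin{proof}
The quotient is the interior of a compact, orientable, irreducible 3--manifold $M$. The maximal abelian subgroup $P$ is the group of a torus in $\partial M$. Cut $M$ along discs into balls and pieces with incompressible boundary. By the uniqueness of free product decompositions, there is exactly one piece of the second kind, and its group is $\Z^2$. This piece is $T^2\times[0,1]$ (see \cite[Chapter 10]{He1}), and $M$ is obtained from it by attaching one 1--handle. Both feet of the handle lie on the same torus because $\partial M$ has a torus component. So $M\cong C$. An element representing the core tunnel generates $\pi_1(M)$ together with $P$, and Lemma~\ref{lem:generator} applies.
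\end{proof}

Let $\Rep$ be the space of all representations $\rho\colon P*\langle\gamma\rangle\to PSL_2(\C)$ such that $\rho(a)$ is parabolic. A Kleinian group is \emph{minimally parabolic} if each of its parabolic elements lies in a parabolic subgroup of rank two. Let $\GF\subset\Rep$ consist of the discrete, faithful, geometrically finite and minimally parabolic representations. By Marden's stability theorem \cite{Ma}, $\GF$ is open in $\Rep$, and its components are quasiconformal deformation spaces.

\subsection{Ford domains}\label{sec:ford}

Let $\Gamma$ be a torsion free Kleinian group with a maximal parabolic subgroup $P$ of rank two, and let $\xi$ be an eigenvector of $P$. The ($P$--invariant) \emph{Ford domain} is
$$
F=\{x\in\HH^3\mid q_x(\xi)\le q_x(g\xi)\text{ for all }g\in\Gamma\}.
$$
For $g\notin P$, the equation $q_x(\xi)=q_x(g\xi)$ defines a plane. If $P$ fixes $\infty$, this is the isometric sphere of $g^{-1}$. If the plane contains a face of $F$, then the \emph{dual} of that face is the geodesic from the fixed point of $P$ to its image under $g$. It projects to an arc represented by $g$. When $\HH^3/\Gamma$ has finite volume and one cusp, these arcs are the edges of the canonical decomposition \cite{EP}.

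We call $g$ \emph{hidden} if no $x\in F$ satisfies $q_x(\xi)=q_x(g\xi)$. Equivalently, there is no $x$ for which both $\xi$ and $g\xi$ minimise $q_x$ on the orbit $\Gamma\xi$. This property depends only on $Pg^{\pm1}P$. Therefore an arc represented by a hidden element is not homotopic to the dual of any face.

\subsection{Hyperbolic Dehn filling}

We need Thurston's Dehn filling theorem for manifolds of infinite volume. The following version is due to Comar \cite{Co} and extends work of Bonahon and Otal \cite{BO}. See \cite{ACM} for this formulation, and also \cite{Br}.

\begin{thm}[Bonahon--Otal, Comar]\label{thm:filling}
Let $\widehat\Gamma$ be a torsion free, geometrically finite and minimally parabolic Kleinian group. Choose some of its cusps, and on each of them a sequence of pairwise distinct slopes, indexed by $n$. For all sufficiently large $n$ there is a representation $\varphi_n\colon\widehat\Gamma\to PSL_2(\C)$ such that:
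\begin{itemize}
\item[$i)$] its image is discrete, geometrically finite and minimally parabolic;
\item[$ii)$] its kernel is normally generated by the $n$--th slopes;
\item[$iii)$] $\varphi_n(g)\to g$ as $n\to\infty$, for each $g\in\widehat\Gamma$.
\end{itemize}
\end{thm}

We also use J{\o}rgensen's inequality \cite{Jo2} in the following case. If $f$ is parabolic and $\langle f,g\rangle$ is discrete and free of rank two, then
\begin{equation}\label{eq:jorgensen}
|\tr(fgf^{-1}g^{-1})-2|\ge1.
\end{equation}

\section{Statements and proofs of the main results}

The goal of this section is Theorem~\ref{thm:main}. We first give a criterion for an element to be hidden, and then construct groups that satisfy it.

\subsection{A criterion for being hidden}\label{sec:criterion}

For $\xi,\eta\in\C^2$, define the Hermitian matrix
$$
D(\xi,\eta)=\xi\xi^*-\eta\eta^*.
$$

\begin{lem}\label{lem:criterion}
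Let $\Gamma$ and $\xi$ be as in \S\ref{sec:ford}, let $g,k\in\Gamma$, and put $D=D(\xi,k\xi)$. If $D+gDg^*$ is positive definite, then $g$ is hidden.
\end{lem}

\begin{proof}
Let $x\in\HH^3$ and write $q_x(\zeta)=\zeta^*Q\zeta$. The product of two positive definite Hermitian matrices has positive trace, so
$$
0<\tr\big(Q(D+gDg^*)\big)=q_x(\xi)+q_x(g\xi)-q_x(k\xi)-q_x(gk\xi).
$$
Hence $\xi$ and $g\xi$ cannot both minimise $q_x$ on $\Gamma\xi$.
\end{proof}

For $w\in P*\langle\gamma\rangle$, let $U(w)$ be the set of all $\rho\in\Rep$ such that
$$
D+\rho(\gamma)D\rho(\gamma)^*\ \text{ is positive definite, where } D=D(\xi,\rho(w)\xi)
$$
and $\xi$ is an eigenvector of $\rho(a)$. The choice of $\xi$ does not matter, and the condition is invariant under conjugation. The fixed point of a parabolic element depends continuously on that element, so $U(w)$ is open in $\Rep$.

The next lemma is an algebraic form of the mechanism in \cite{CFP}. Its hypothesis $\delta>0$ says that the horoball of $\eta$ is closer than the horoball of $\xi$ to the cusp fixed by $B$.

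\begin{lem}\label{lem:limit}
Let $B\in SL_2(\C)$ be parabolic with eigenvector $\beta$, and let $\xi,\eta\in\C^2$ satisfy
$$
\delta:=|[\beta,\xi]|^2-|[\beta,\eta]|^2>0.
$$
Suppose that $B_n\to B$, $\xi_n\to\xi$ and $\eta_n\to\eta$. Suppose also that $g_n\in SL_2(\C)$ commutes with $B_n$ and that $\|g_n\|\to\infty$. Put $D_n=D(\xi_n,\eta_n)$. Then $D_n+g_nD_ng_n^*$ is positive definite for all sufficiently large $n$.
\end{lem}

\begin{proof}
It suffices to treat a subsequence along which $g_n/\|g_n\|$ converges. The limit $N$ is non-zero, singular and commutes with $B$. The matrices commuting with $B$ are spanned by the identity and the nilpotent map $\zeta\mapsto[\beta,\zeta]\beta$. So $N\zeta=c\,[\beta,\zeta]\beta$ for some $c\neq0$, and
$$
\frac{g_nD_ng_n^*}{\|g_n\|^2}\ \longrightarrow\ N\,D(\xi,\eta)\,N^*=|c|^2\delta\,\beta\beta^*.
$$
For $2\times2$ matrices, the adjugate is linear and
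$$
\det(X+Y)=\det X+\det Y+\tr(\adj(X)Y).
$$
In particular $\tr(\adj(\zeta\zeta^*)\beta\beta^*)=\det(\zeta\zeta^*+\beta\beta^*)=|[\beta,\zeta]|^2$, and so
$$
\tr\big(\adj(D(\xi,\eta))\,\beta\beta^*\big)=\delta.
$$
Since $\det(g_nD_ng_n^*)=\det D_n$ is bounded, we obtain
$$
\frac{\det(D_n+g_nD_ng_n^*)}{\|g_n\|^2}\to|c|^2\delta^2>0,
\qquad
\frac{\tr(D_n+g_nD_ng_n^*)}{\|g_n\|^2}\to|c|^2\delta\,\beta^*\beta>0.
$$
A Hermitian $2\times2$ matrix with positive trace and determinant is positive definite.
\end{proof}

\subsection{A group with three cusps}\label{sec:group}

Let
$$
\nu=\frac{4+9i}{5},\qquad |\nu|^2=\frac{97}{25}<4,\qquad r=\frac1{|\nu|}.
$$
Note that $1<2r<1.02$. The parameter $\nu$ is chosen near the cusp $1+i\sqrt3$ of the Maskit slice \cite{KS}, but we use no properties of that slice. Define
$$
A(z)=2-\frac1z,\qquad B(z)=-\frac1{z+2},\qquad T(z)=z+2+\nu .
$$
Then $AB(z)=z+4$. In the coordinate $u=1/(z-1)$ the map $A$ is $u\mapsto u+1$, and in the coordinate $v=1/(z+1)$ the map $B$ is $v\mapsto v+1$. For $\varepsilon>0$, define
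$$
A'\colon u\mapsto u+i/\varepsilon,\qquad B'\colon v\mapsto v+i/\varepsilon,\qquad
\widehat\Gamma=\langle A,A',B,B',T\rangle.
$$

We describe a fundamental polyhedron for $\widehat\Gamma$. Consider the lattices
$$
L=2\Z+\nu\Z,\qquad \Lambda=4\Z+(2+\nu)\Z.
$$
Then $\Lambda$ is the translation group $\langle AB,T\rangle$. It has index two in $L$, and the non-trivial coset contains $\pm2$ and $\pm\nu$. To each $\ell\in L$ we attach three closed discs: a \emph{large} disc of radius $1$ centred at $\ell$, and two \emph{small} discs of radius $r$ centred at $\ell\pm1/\nu$.

\begin{lem}\label{lem:discs}
Let $\ell,\ell'\in L$ be distinct.
\begin{itemize}
\item[$i)$] The large discs at $\ell$ and $\ell'$ are tangent if $\ell-\ell'=\pm2$, overlap if $\ell-\ell'=\pm\nu$, and are disjoint otherwise.
\item[$ii)$] A small disc attached to $\ell$ is disjoint from all three discs attached to $\ell'$.
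\item[$iii)$] The two small discs attached to $\ell$ meet only in $\ell$. Their boundaries cross the boundary of the large disc at $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Part $(iii)$ follows from $|1/\nu|=r$ and $2r>1$. For the other parts we may assume $\ell=0$. The discs attached to a lattice point lie within distance $2r$ of it. If $\ell'\notin\{\pm2,\pm\nu\}$, then
$$
|\ell'|^2\ge|\nu-2|^2=\frac{117}{25}>\frac{400}{97}=(4r)^2,
$$
so the discs attached to $0$ miss those attached to $\ell'$. This gives $(i)$.

Now let $\ell'\in\{\pm2,\pm\nu\}$ and $s=\pm1/\nu$. Then $|\ell'|^2\ge3.88$, and $|\re(s\overline{\ell'})|$ equals $40/97$ or $65/97$, so it is less than $0.7$. Hence
$$
|s-\ell'|^2>r^2+2.48>(1+r)^2,\qquad |2s-\ell'|^2>4r^2+1.08,\qquad|\ell'|>2r.
$$
These inequalities separate the small disc centred at $s$ from the discs centred at $\ell'$, $\ell'-s$ and $\ell'+s$ respectively.
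\end{proof}

By Lemma~\ref{lem:discs}, each point $p\in1+L$ lies in the large discs at $p\pm1$ and in no other disc. Add two \emph{tiny} discs of radius $\varepsilon$ centred at $p\pm i\varepsilon$. We fix $\varepsilon$ so small that these meet only each other and the large discs at $p\pm1$.

Write $S(c,s)$ for the hemisphere with centre $c$ and radius $s$. Let $\Pi\subset\HH^3$ be the closed region exterior to the hemispheres over all large, small and tiny discs. It is invariant under $L$. By Lemma~\ref{lem:discs}, $\Pi$ has no vertices in $\HH^3$, and its edges are the complete geodesics in which two of the hemispheres cross.

\begin{pro}\label{pro:group}
The group $\widehat\Gamma$ is discrete, torsion free, geometrically finite and minimally parabolic, and it has the presentation
\begin{equation}\label{eq:presentation}
\big\langle A,A',B,B',T\ \big|\ AA'=A'A,\ \ BB'=B'B,\ \ (AB)T=T(AB)\big\rangle.
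\end{equation}
It has three cusps, with groups $\langle A,A'\rangle$, $\langle B,B'\rangle$ and $\langle AB,T\rangle$.
\end{pro}

\begin{proof}
The quotient $\Pi/\Lambda$ has two large, four small and four tiny faces. It has two edges between large faces, four between a large and a small face, and eight between a large and a tiny face. We check the hypotheses of Poincar\'e's polyhedron theorem \cite{EPe}.

\emph{Large faces.} For $t\in L\setminus\Lambda$, let $f_t(z)=t-1/z$. These maps differ from $A=f_2$ by translations in $\Lambda$, and $B=f_{-2}^{-1}$. On $S(0,1)$, the extension of $z\mapsto-1/z$ acts as the Euclidean reflection
$$
\sigma(z,h)=(-\bar z,h).
$$
For $t=\pm\nu$, the hemisphere $S(t,1)$ covers the part of $S(0,1)$ where $\re(z/t)>\frac12$. The hemisphere $S(-1/t,r)$ covers the part where $\re(-\bar z/t)>\frac12$. These two parts are exchanged by $\sigma$, which also permutes the four tiny hemispheres at $\pm1$. So $\sigma$ preserves the face of $\Pi$ on $S(0,1)$. Hence, for every $t\in L\setminus\Lambda$, the map $f_t$ takes this face to the face on $S(t,1)$, and it takes $\Pi$ into the half-ball under $S(t,1)$.

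\emph{Small faces.} This part of the pattern is familiar from Ford domains of cyclic groups \cite{Jo1}. Let $t=\pm\nu$, and consider the edges
$$
e_1=S(0,1)\cap S(1/t,r),\qquad e_2=S(0,1)\cap S(t,1),\qquad e_3=S(t,1)\cap S(t-1/t,r).
$$
The description of $\sigma$ gives $f_t(e_1)=e_2$ and $f_t(e_2)=e_3$. The map
$$
f_t^2(z)=t-\frac1t-\frac{1}{t^2(z-1/t)}
$$
takes the exterior of $S(1/t,r)$ to the interior of $S(t-1/t,r)$. It takes $e_1$ to $e_3$, and the covered ideal point $0$ to the covered ideal point $t$. So it pairs the faces on these two hemispheres. The two values of $t$ account for all four small faces of $\Pi/\Lambda$.

The edges $e_1,e_2,e_3$ form a cycle, whose cycle transformation is $(f_t^2)^{-1}f_tf_t=1$. If two hemispheres have radii $r_1,r_2$ and centres at distance $d$, then the dihedral angle $\psi$ of their common exterior satisfies
$$
\cos\psi=\frac{d^2-r_1^2-r_2^2}{2r_1r_2}.
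$$
Write $|\nu|=2\cos\theta$ with $0<\theta<\pi/2$. The angle at $e_2$ is then $2\theta$, and the angles at $e_1$ and $e_3$ are $\pi-\theta$. Their sum is $2\pi$.

\emph{Tiny faces.} In the coordinate $u$, the hemispheres $S(0,1)$ and $S(2,1)$ are the vertical planes $\re u=\mp\frac12$, and the tiny hemispheres at $1$ are the vertical planes $\im u=\pm\frac1{2\varepsilon}$. Thus $A'$ pairs these two tiny faces. Their four edges are right-angled and form one cycle, with relation $AA'=A'A$. The same holds for $B$ and $B'$ at $-1$, using the coordinate $v$. All fourteen edges have now been treated.

\emph{Completeness.} Two faces without a common edge can share an ideal point only at a point of $1+L$. Near such a point, $\Pi$ is a chimney over a rectangle whose opposite sides are paired by translations. So the points $1$ and $-1$ give complete cusps of rank two, as does $\infty$. At every other endpoint of an edge, the corners of the ideal boundary of $\Pi$ fit together with total angle $2\pi$. Hence the glued manifold, with its ideal boundary added and the three cusps removed, is compact.

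Cutting $\Pi/\Lambda$ open along the walls of a vertical fundamental prism for $\Lambda$ gives a finite-sided polyhedron. This contributes only the generators $AB,T$ of $\Lambda$ and their commutation relation. Poincar\'e's theorem now shows that $\widehat\Gamma$ is discrete and that $\HH^3/\widehat\Gamma$ is the glued manifold. In particular, the group is torsion free and geometrically finite, and there are no further cusps. The two cycles of length three eliminate the generators that pair the small faces, and what remains is (\ref{eq:presentation}).
\end{proof}

\subsection{Filling two of the cusps}

Apply Theorem~\ref{thm:filling} to $\widehat\Gamma$ with the slopes
$$
T(AB)^{-n}\qquad\text{and}\qquad B^{n^2+1}(B')^{-n},
$$
leaving the cusp of $A$ unfilled. Denote the images of the generators under $\varphi_n$ by $A_n,A_n',B_n,B_n',T_n$, and put $\gamma_n=B_n'B_n^{-n}$. Then
\begin{equation}\label{eq:powers}
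B_n=\gamma_n^{\,n},\qquad B_n'=\gamma_n^{\,n^2+1},\qquad T_n=(A_n\gamma_n^{\,n})^n .
\end{equation}
Adding the two slopes as relators to (\ref{eq:presentation}) gives
$$
\varphi_n(\widehat\Gamma)=\langle A_n,A_n'\rangle*\langle\gamma_n\rangle\cong\Z^2*\Z.
$$
So for large $n$ we obtain $\rho_n\in\GF$ by setting
$$
\rho_n(a)=A_n,\qquad\rho_n(a')=A_n',\qquad\rho_n(\gamma)=\gamma_n.
$$

\begin{lem}\label{lem:diverge}
$\|\gamma_n\|\to\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
Otherwise a subsequence of $\gamma_n$ converges in $PSL_2(\C)$. The limit commutes with $B$, so it has the form $v\mapsto v+s$ with $s\in\C$. No homomorphism $\Z^3\to\C$ is injective with discrete image. Hence there are non-zero triples $(j,k,l)\in\Z^3$ for which $j+ki/\varepsilon+ls$ is arbitrarily small. Fix one such that the translation $g\colon v\mapsto v+j+ki/\varepsilon+ls$ satisfies
$$
|\tr(AgA^{-1}g^{-1})-2|<1.
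$$
Along the subsequence, the elements
$$
g_n=B_n^{\,j}(B_n')^k\gamma_n^{\,l}=\gamma_n^{\,jn+k(n^2+1)+l}
$$
converge to $g$. The exponent is non-zero for large $n$, so $\langle A_n,g_n\rangle$ is discrete and free of rank two. This contradicts (\ref{eq:jorgensen}).
\end{proof}

\subsection{A hidden core tunnel}

Let $w_n=(a\gamma^n)^{-n}\in P*\langle\gamma\rangle$.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, the open set $\GF\cap U(w_n)$ contains $\rho_n$. Each representation in this set is the holonomy of a geometrically finite, minimally parabolic hyperbolic structure on $C$ in which the core tunnel is not homotopic to the dual of any face of the Ford domain.
\end{thm}

\begin{proof}
Consider the vectors
$$
\xi=\begin{pmatrix}1\\1\end{pmatrix},\qquad
\beta=\begin{pmatrix}-1\\1\end{pmatrix},\qquad
\eta=T^{-1}\xi=\begin{pmatrix}-1-\nu\\1\end{pmatrix}.
$$
Here $\xi$ and $\beta$ are eigenvectors of $A$ and $B$ respectively, and
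$$
|[\beta,\xi]|^2-|[\beta,\eta]|^2=4-|\nu|^2=\frac3{25}>0.
$$
Choose lifts such that $B_n\to B$ and $T_n\to T$ in $SL_2(\C)$. Since the $A_n$ are parabolic and converge to $A$, they have eigenvectors $\xi_n\to\xi$. By (\ref{eq:powers}),
$$
\eta_n:=\rho_n(w_n)\xi_n=T_n^{-1}\xi_n\longrightarrow\eta.
$$
The matrix $\gamma_n$ commutes with $B_n=\pm\gamma_n^{\,n}$, and $\|\gamma_n\|\to\infty$ by Lemma~\ref{lem:diverge}. Lemma~\ref{lem:limit} therefore gives $\rho_n\in U(w_n)$ for all sufficiently large $n$.

Now let $\rho\in\GF\cap U(w_n)$. By Lemma~\ref{lem:recognition}, $\rho$ is the holonomy of a structure on $C$, and $\rho(\gamma)$ represents the core tunnel. By Lemma~\ref{lem:criterion}, $\rho(\gamma)$ is hidden.
\end{proof}

Combining this with Lemma~\ref{lem:generator} gives an algebraic form of the result.

\begin{cor}\label{cor:generate}
Let $\Gamma$ be the image of a representation in $\GF\cap U(w_n)$. If $g\in\Gamma$ represents the dual of a face of the Ford domain, then $g$ and the cusp subgroup generate a proper subgroup of $\Gamma$.
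\end{cor}

\section{Compression bodies of higher genus}

Let $C_m$ be obtained from $T^2\times[0,1]$ by attaching $m$ 1--handles to $T^2\times\{1\}$. The extended cores of the handles form a \emph{system of core tunnels}. For $m\ge2$ there are many such systems, since one can slide handles. Burton and Purcell \cite{BP} showed that a particular system may contain arcs homotopic to self-intersecting geodesics. In the following example, no choice of system is compatible with the Ford domain.

\begin{thm}\label{thm:genus}
For each $m\ge1$, there is a geometrically finite hyperbolic structure on $C_m$ in which every system of core tunnels contains an arc that is not homotopic to the dual of a face of the Ford domain.
\end{thm}

\begin{proof}
Take $\Gamma$ as in Corollary~\ref{cor:generate}, with its cusp subgroup $P$ fixing $\infty$. Modulo $P$, its Ford domain $F$ is finite-sided (see \cite{LP}) and has infinite volume. So the interior of $F$ contains a half-ball that is disjoint from its translates under $P$. Inside this half-ball, choose $2(m-1)$ hemispheres of equal radius over pairwise disjoint closed discs. Choose $g_2,\dots,g_m$ such that these are the isometric spheres of $g_2^{\pm1},\dots,g_m^{\pm1}$.

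Remove from $F$ the half-balls under the new hemispheres and their $P$--translates, and call the result $F'$. No new edges appear. By Poincar\'e's theorem, $F'$ is a fundamental domain, modulo $P$, for the geometrically finite group
$$
\Gamma'=\Gamma*\langle g_2\rangle*\dots*\langle g_m\rangle,
$$
whose quotient is the interior of $C_m$. As $F'$ is bounded by isometric spheres, it contains the Ford domain of $\Gamma'$. Both are fundamental domains modulo $P$, so they are equal. Thus the dual of each face is represented either by some $g_i$ or by an element of $\Gamma$ representing the dual of a face of $F$.

Suppose that $m$ of these duals are homotopic to a system of core tunnels. Their representatives then generate $\Gamma'$ together with $P$. Passing to the quotient by the normal closure of $\Gamma$ shows that each of $g_2,\dots,g_m$ occurs among them. Now apply the retraction $\Gamma'\to\Gamma$ that kills the $g_i$. It shows that $\Gamma$ is generated by $P$ and at most one element representing the dual of a face of $F$. This contradicts Corollary~\ref{cor:generate}.
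\end{proof}

\section{A manifold with no canonical tunnel}

An \emph{unknotting tunnel} of a compact 3--manifold with torus boundary is a properly embedded arc whose exterior is a handlebody. Equivalently, it is the core tunnel of $C$ in a Heegaard splitting $C\cup_\Sigma W$, where $\Sigma$ has genus two and $W$ is a handlebody. Let $\Disc(C)$ and $\Disc(W)$ be the sets of essential curves on $\Sigma$ that bound discs in $C$ and $W$. The \emph{distance} of the splitting is the distance between these sets in the curve graph of $\Sigma$ \cite{He2}.

Up to isotopy, $C$ contains a unique non-separating disc, and this disc determines the core tunnel. Every separating essential disc cuts off a solid torus containing it. In particular, $\Disc(C)$ has diameter at most two.

A \emph{maximal cusp} is a geometrically finite structure on $C$ in which the three curves of a pants decomposition of $\Sigma$ are rank one cusps. We use two known results.
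\begin{itemize}
\item[$(a)$] Maximal cusps are dense in the boundary of each component of $\GF$. This is due to Canary, Culler, Hersonsky and Shalen \cite{CCHS} and, in the presence of cusps, to Canary and Hersonsky \cite{CH}. It was applied to $C$ in \cite{CLP}.
\item[$(b)$] If a genus two Heegaard splitting of a compact orientable 3--manifold with torus boundary has distance greater than four, then every genus two Heegaard surface is isotopic to the given one. This is a case of the theorem of Scharlemann and Tomova \cite{ST}.
\end{itemize}

\begin{lem}\label{lem:maxcusp}
For all sufficiently large $n$, the set $U(w_n)$ contains a maximal cusp.
\end{lem}

\begin{proof}
Conjugate $\rho_n$ so that $\rho_n(a')$ is a translation $z\mapsto z+s$. For $0<t\le1$, let $\rho^t\in\Rep$ agree with $\rho_n$ on $a$ and $\gamma$, and send $a'$ to $z\mapsto z+ts$. The word $w_n$ does not involve $a'$, so $\rho^t\in U(w_n)$ for all $t$. For small $t$, the pair $\rho^t(a'),\rho^t(\gamma)$ violates (\ref{eq:jorgensen}), and so $\rho^t\notin\GF$. Hence the path $\rho^t$ meets the boundary of the component of $\GF$ containing $\rho_n$. Since $U(w_n)$ is open, the claim follows from $(a)$.
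\end{proof}

\begin{thm}\label{thm:finite}
For each $d$, there is an orientable one-cusped hyperbolic 3--manifold of finite volume with a genus two Heegaard splitting of distance at least $d$, such that:
\begin{itemize}
\item[$i)$] it has exactly one unknotting tunnel up to isotopy;
\item[$ii)$] this tunnel is not homotopic to an edge of the canonical decomposition.
\end{itemize}
\end{thm}

\begin{proof}
We follow the gluing construction of \cite{CLP}, keeping track of the distance. We may assume $d\ge5$. Fix a large $n$ and a maximal cusp $\rho\in U(w_n)$, with pants decomposition $\Pants\subset\Sigma$. By Lemma~\ref{lem:recognition}, $\rho(\gamma)$ represents its core tunnel. Its convex core has finite volume and is bounded by two totally geodesic thrice-punctured spheres.

Let $\alpha$ be a non-separating curve in $\Pants$, and let $d_0$ be the maximal distance from $\alpha$ to a curve in $\Disc(C)$. The boundary of a genus two handlebody contains non-separating curves arbitrarily far from its disc set \cite{He2}. So we can attach a handlebody $W$ to $\Sigma$ such that $\alpha$ has distance at least $d+d_0$ from $\Disc(W)$.

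Every essential curve disjoint from $\Pants$ then has distance at least four from $\Disc(W)$. On the other hand, a boundary compression shows that the boundary curves of an essential annulus in $W$ have distance at most one from $\Disc(W)$. Hence $(W,\Pants)$ is an acylindrical pared manifold. By Thurston's hyperbolisation theorem \cite{Mo}, $W\setminus\Pants$ has a hyperbolic metric of finite volume with totally geodesic boundary and cusps along $\Pants$.

Thrice-punctured spheres are rigid, so we can glue $W\setminus\Pants$ isometrically to the convex core of $\rho$. At each curve of $\Pants$, two horospherical annuli of equal circumference fit together to form a Euclidean torus. The result is a complete hyperbolic structure of finite volume on the interior of $(C\cup W)\setminus\Pants$. Its holonomy restricts to $\rho$ on $\pi_1(C)$.

Perform $1/k$ Dehn filling on the three cusps at $\Pants$, using the framing given by $\Sigma$. The resulting manifold $M_k$ is obtained by regluing $W$ to $C$ by the $k$--th power of a product of Dehn twists about the curves of $\Pants$. These twists fix $\alpha$, so the new splitting has distance at least $d$. By $(b)$, the core tunnel of $C$ is the only unknotting tunnel of $M_k$.

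By Thurston's Dehn filling theorem \cite{Th}, the interior of $M_k$ is a one-cusped hyperbolic manifold of finite volume for large $k$. After conjugation, the induced representations of $\pi_1(C)$ converge to $\rho$. They send $a$ to a parabolic element, so they lie in the open set $U(w_n)$ for large $k$. Lemma~\ref{lem:criterion} now shows that the image of $\gamma$ is hidden in the holonomy group of $M_k$. Since this element represents the tunnel, $(ii)$ follows.
\end{proof}

The construction gives no control over the Dehn fillings of the remaining cusp. In particular, it does not decide whether a hyperbolic knot in $S^3$ of tunnel number one must have a canonical tunnel.

\begin{thebibliography}{99}

\bibitem{ACM} J. W. Anderson, R. D. Canary and D. McCullough, \emph{The topology of deformation spaces of Kleinian groups}, Ann. of Math. 152 (2000), 693--741.

\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes}, Bull. London Math. Soc. 20 (1988), 255--261.

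\bibitem{Br} K. Bromberg, \emph{Hyperbolic cone-manifolds, short geodesics, and Schwarzian derivatives}, J. Amer. Math. Soc. 17 (2004), 783--826.

\bibitem{BP} S. D. Burton and J. S. Purcell, \emph{Geodesic systems of tunnels in hyperbolic 3--manifolds}, Algebr. Geom. Topol. 14 (2014), 925--952.

\bibitem{CCHS} R. D. Canary, M. Culler, S. Hersonsky and P. B. Shalen, \emph{Approximation by maximal cusps in boundaries of deformation spaces of Kleinian groups}, J. Differential Geom. 64 (2003), 57--109.

\bibitem{CH} R. D. Canary and S. Hersonsky, \emph{Ubiquity of geometric finiteness in boundaries of deformation spaces of hyperbolic 3--manifolds}, Amer. J. Math. 126 (2004), 1193--1220.

\bibitem{Co} T. D. Comar, \emph{Hyperbolic Dehn surgery and convergence of Kleinian groups}, PhD thesis, University of Michigan, 1996.

\bibitem{CFP} D. Cooper, D. Futer and J. S. Purcell, \emph{Dehn filling and the geometry of unknotting tunnels}, Geom. Topol. 17 (2013), 1815--1876.

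\bibitem{CLP} D. Cooper, M. Lackenby and J. S. Purcell, \emph{The length of unknotting tunnels}, Algebr. Geom. Topol. 10 (2010), 637--661.

\bibitem{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{EPe} D. B. A. Epstein and C. Petronio, \emph{An exposition of Poincar\'e's polyhedron theorem}, Enseign. Math. 40 (1994), 113--170.

\bibitem{HS} D. J. Heath and H.-J. Song, \emph{Unknotting tunnels for $P(-2,3,7)$}, J. Knot Theory Ramifications 14 (2005), 1077--1085.

\bibitem{He1} J. Hempel, \emph{3--Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{He2} J. Hempel, \emph{3--manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem{Jo1} T. J{\o}rgensen, \emph{On cyclic groups of M\"obius transformations}, Math. Scand. 33 (1973), 250--260.

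\bibitem{Jo2} T. J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. 98 (1976), 739--749.

\bibitem{KS} L. Keen and C. Series, \emph{Pleating coordinates for the Maskit embedding of the Teichm\"uller space of punctured tori}, Topology 32 (1993), 719--749.

\bibitem{LP} M. Lackenby and J. S. Purcell, \emph{Geodesics and compression bodies}, Exp. Math. 23 (2014), 218--240.

\bibitem{Ma} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974), 383--462.

\bibitem{Mo} J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in: The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem{SW} M. Sakuma and J. Weeks, \emph{Examples of canonical decompositions of hyperbolic link complements}, Japan. J. Math. 21 (1995), 393--439.

\bibitem{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006), 593--617.

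\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
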